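\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\sdim}{\sigma\text{-}\!\dim}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title{Rationality of the dimension of algebraic difference systems}
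\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimension of a finite system of ordinary algebraic difference equations is rational, even after some unknowns have been eliminated. This settles Wibmer's problem of determining the values of the difference dimension. The dimension is the maximal circuit mean of an infinite max-plus matrix, and a tightness argument shows that this mean is attained. We also show that the dimension can be approximated but not computed exactly, and that complex projective sofic shifts have rational mean dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field with an endomorphism $\sigma$, and let $F$ be a set of polynomials over $k$ in blocks $X_0,X_1,\ldots$ of $N$ indeterminates each. We are interested in the sequences $x_0,x_1,\ldots\in\Omega^N$ such that
\begin{equation}\label{e-system}
f^{\sigma^j}(x_j,x_{j+1},\ldots)=0\qquad\text{for all $f\in F$ and $j\geq 0$.}
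\end{equation}
Here $f^{\sigma^j}$ is obtained by applying $\sigma^j$ to the coefficients of $f$, and $\Omega$ is an algebraically closed field of infinite transcendence degree over $k$. Such a sequence is a \emph{solution} of the \emph{difference system} $F$. The system is \emph{consistent} if it has a solution. Taking $\sigma$ to be the identity gives polynomial recurrences with constant coefficients. Taking $k=\C(t)$ and $\sigma(t)=t+1$ allows the coefficients to depend on time.

Fix a subfamily $Y$ of the $N$ unknowns, which we call \emph{observed}, and write $y_j$ for the corresponding part of $x_j$. The number of degrees of freedom in the first $n$ observations is
\[
d_n:=\max\{\operatorname{trdeg}_k k(y_0,\ldots,y_{n-1})\mid (x_j)_{j\geq0}\text{ is a solution}\}\enspace,
\]
and the \emph{difference dimension} is
\begin{equation}\label{e-dim}
\sdim_Y(F):=\lim_{n\to\infty}d_n/n\enspace.
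\end{equation}
We omit $Y$ when all the unknowns are observed. For instance, the equation $x_jx_{j+1}=0$ allows every second term to be chosen freely, and its dimension is $1/2$.

Classical difference algebra~\cite{cohn,levin} deals mainly with solutions in difference fields. The dimension is then a difference transcendence degree, hence an integer, and $d_n$ is replaced by a function that is eventually affine in $n$. The dimension~\eqref{e-dim}, which accounts for all solutions in sequences, was introduced by Wibmer~\cite{wibmer}. He proved that the limit exists and that it extends the classical notion. He also expressed the dimension of a monomial in terms of the covering density of its set of shifts, a quantity known to be rational~\cite{bjr}. He asked which real numbers occur as difference dimensions, and in particular whether irrational ones do. For finitely many monomials, the question reduces to one about a finite graph. To our knowledge, it has remained open for general finite systems.

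Related questions have been studied from the algorithmic side. Ovchinnikov, Pogudin and Scanlon~\cite{ops} gave an effective Nullstellensatz for solutions in sequences. Their proof uses chains of irreducible varieties, called trains, and solutions that are periodic up to a twist. Pogudin, Scanlon and Wibmer~\cite{psw} showed that several nearby problems are undecidable.

We prove here that $\sdim_Y(F)$ is rational for every finite consistent system $F$, over any difference field, and for any choice of $Y$.

The guiding idea comes from the spectral theory of infinite max-plus matrices of Akian, Gaubert and Walsh~\cite{agw}. In an infinite weighted graph, the supremum of the mean weights of circuits need not be attained, because good paths may drift to infinity. Those authors show that a tightness condition, which penalizes this drift, turns recurrence into the existence of an optimal circuit. When the weights are integers, such a circuit forces the supremum to be rational. We attach a countable graph with integer weights to a difference system, and establish an averaged form of tightness for it.

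Section~\ref{sec-circ} contains this averaged criterion. Section~\ref{sec-types} collects the algebraic preliminaries.

The graph is defined in Section~\ref{sec-graph}. A node describes the current value of the unknowns, together with a finite summary of the past observations. We show that each circuit yields a solution (Proposition~\ref{p-realize}).

In Section~\ref{sec-rat}, we prove that the dimension is rational (Theorem~\ref{th-rational}) and is attained by a solution that is periodic up to a twist (Theorem~\ref{th-periodic}). The proof uses invariant measures on a space of prime ideals. Measures of this kind were used for iterates of a single map by Gignac~\cite{gignac} and Xie~\cite{xie}. The finite summaries play the role of the canonical bases of model theory~\cite{pillay}.

Section~\ref{sec-values} completes the answer to Wibmer's question. The dimensions of finite systems are exactly the nonnegative rationals, whereas infinite systems realize all nonnegative reals (Corollary~\ref{c-values}). We also show that the vanishing of the dimension is undecidable, and that $d_n$ need not be the sum of a linear and a bounded function.

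Finally, in Section~\ref{sec-mdim}, we apply the results to Gromov's mean dimension.

\section{Circulations and critical circuits}\label{sec-circ}

Let $G$ be a directed graph with countably many nodes and arcs, loops and parallel arcs being allowed. Suppose that each arc $e$ has a weight $w(e)\in\{0,\ldots,N\}$. A \emph{circuit} $c$ is a closed path of length $|c|\geq1$, and its weight $w(c)$ is the sum of the weights of its arcs. Following~\cite{agw}, we call
\[
\rho(G):=\sup_c\, w(c)/|c|
\]
the \emph{maximal circuit mean}, and say that a circuit attaining the supremum is \emph{critical}. This is the maximal circuit mean of the max-plus matrix whose $(s,s')$ entry is the largest weight of an arc from $s$ to $s'$.

\begin{example}\label{ex-escape}
Integer weights do not suffice to make $\rho(G)$ rational. Let $\alpha\in(0,1)$ and take $\N$ as the set of nodes. Draw an arc $i\to i+1$ of weight $\lfloor\alpha(i+1)\rfloor-\lfloor\alpha i\rfloor$ and an arc $i\to0$ of weight $0$, for each $i$. The elementary circuits have means $\lfloor\alpha i\rfloor/(i+1)$. So $\rho(G)=\alpha$, and no circuit is critical.
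\end{example}

In this example, nearly optimal paths spend almost all their time far from any given node. The next definition describes the limiting arc frequencies of long paths when no such loss of mass takes place.

\begin{definition}[Circulation]
A \emph{circulation} is a probability distribution $m$ on the arcs of $G$ such that, at each node, the entering arcs and the leaving arcs have the same total mass. Its \emph{mean weight} is $\sum_e m(e)w(e)$.
\end{definition}

The following result rests on the classical decomposition of a circulation into circuits; see~\cite{kalpazidou}. We include the short argument.

\begin{prop}[Tightness criterion]\label{p-circ}
If $G$ has a circulation of mean weight $\lambda$, then it has a circuit of mean at least $\lambda$.
\end{prop}
\begin{proof}
Enumerate the elementary circuits as $c_1,c_2,\ldots$, and let $1_c$ be the indicator function of the arcs of $c$. Starting from the given circulation $m_0$, set
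\[
\alpha_i:=\min_{e\in c_i}m_{i-1}(e),\qquad m_i:=m_{i-1}-\alpha_i1_{c_i}\enspace.
\]
The $m_i$ decrease to a nonnegative summable function $m_\infty$, which is balanced at each node by dominated convergence. Every circuit contains an arc on which $m_\infty$ vanishes.

Suppose that $m_\infty(e)>0$ for an arc $e$ from $s$ to $s'$. Let $R$ consist of $s'$ and the nodes that can be reached from it along arcs of positive mass. No mass leaves $R$. Since the total mass is finite, summing the balance equations over $R$ shows that no mass enters $R$ either. Hence $s\in R$, and we obtain a circuit all of whose arcs have positive mass. This is impossible, so $m_\infty=0$.

It follows that $\sum_i\alpha_i|c_i|=1$ and $\sum_i\alpha_iw(c_i)=\lambda$. Thus $\lambda$ is a convex combination of the numbers $w(c_i)/|c_i|$, and one of them is at least $\lambda$.
\end{proof}

\section{Solutions and types}\label{sec-types}

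Extend $\sigma$ to the ring $k\{X\}:=k[X_0,X_1,\ldots]$ by setting $\sigma(X_j)=X_{j+1}$. Let $[F]$ be the ideal generated by the $\sigma^j(f)$, with $f\in F$ and $j\geq0$.

\begin{lemma}\label{l-krull}
The number $d_n$ is the Krull dimension of the $k$-subalgebra $R_n$ of $k\{X\}/[F]$ generated by $Y_0,\ldots,Y_{n-1}$. It is unchanged when $k$ is replaced by a difference field extension.
\end{lemma}
\begin{proof}
The prime ideals of $k\{X\}/[F]$ are the kernels of the evaluations at solutions, because their residue fields embed in $\Omega$ over $k$. Every minimal prime of the subring $R_n$ is the contraction of such a prime. This gives the first assertion. Extending the field to $k'$ replaces $R_n$ by $R_n\otimes_kk'$, which has the same dimension.
\end{proof}

Thus $\sdim_Y(F)$ is the dimension, in the sense of~\cite{wibmer}, of the system $[F]\cap k\{Y\}$ obtained by eliminating the unobserved unknowns. Example~\ref{ex-hidden} shows that this system need not be equivalent to a finite one.

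Suppose that $F$ is finite. Its coefficients generate a countable difference subfield of $k$. This subfield has a countable extension on which $\sigma$ is bijective, namely its inversive closure~\cite{cohn}. Moreover, if $F$ involves only $X_0,\ldots,X_r$, we may take $(x_j,\ldots,x_{j+r})$ as a new block of unknowns and add the equations expressing that consecutive blocks overlap. By Lemma~\ref{l-krull}, none of these operations alters $d_n$. We may therefore work under the following assumption, which is in force until the proofs at the end of Section~\ref{sec-rat}.

\begin{assumption}\label{a-main}
The field $k$ is countable, $\sigma$ is an automorphism of $k$, and $F$ is a finite consistent subset of $k[X_0,X_1]$.
\end{assumption}

For finite families $a$ and $b$ of elements of $\Omega$, we write $\delta(a/b)$ for the transcendence degree of $k(a,b)$ over $k(b)$, and $\delta(a)$ when $b$ is empty. We shall constantly use the rules
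\begin{equation}\label{e-rules}
\delta(a,a'/b)=\delta(a/b)+\delta(a'/a,b),\qquad \delta(a/b,b')\leq\delta(a/b)\enspace.
\end{equation}

\begin{definition}[Type]
For $j\in\Z$, the \emph{$j$-type} of a family $a$ of elements of $\Omega$ is the prime ideal
\[
\tp_j(a):=\{g\mid g^{\sigma^j}(a)=0\}
\]
of the ring of polynomials over $k$ having one indeterminate for each member of $a$.
\end{definition}

If $\tp_i(a)=\tp_j(a')$, then there is an isomorphism $k(a)\to k(a')$ sending $a$ to $a'$ and acting as $\sigma^{j-i}$ on $k$. Since it maps $k$ onto $k$, the values of $\delta$ on subfamilies of $a$ depend only on the type of $a$. Finite families have only countably many types, because $k$ is countable and ideals in finitely many indeterminates are finitely generated.

\begin{lemma}\label{l-extend}
Let $a,b,c$ be finite families, and let $\varphi:k(b)\to k(c)$ be a field embedding with $\varphi(k)=k$. Then $\varphi$ extends to an embedding $k(a,b)\to\Omega$ such that $\delta(\varphi(a)/c)=\delta(a/b)$.
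\end{lemma}
\begin{proof}
Send a transcendence basis of $k(a,b)$ over $k(b)$ to elements that are algebraically independent over $k(c)$. The resulting map extends to $k(a,b)$ because $\Omega$ is algebraically closed.
\end{proof}

Let $\sP$ be the set of prime ideals of $k[X_j\mid j\in\Z]$. These are the $0$-types of the two-sided sequences $(x_j)_{j\in\Z}$ in $\Omega^N$. Identifying an ideal with its indicator function makes $\sP$ a closed subset of a countable power of $\{0,1\}$. So $\sP$ is compact and metrizable, and each set $\{\gp\mid g\in\gp\}$ is open and closed.

The \emph{shift} $T\gp:=\sigma^{-1}(\gp)$ is a homeomorphism of $\sP$. If $\gp=\tp_0((x_j)_j)$, then $T^i\gp=\tp_i((x_{j+i})_j)$. When $a$ and $b$ are finite families of coordinates of the sequence, we regard $\delta(a/b)$ as a function on $\sP$.

\begin{lemma}\label{l-usc}
The function $\delta(a/b)$ is upper semicontinuous on $\sP$.
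\end{lemma}
\begin{proof}
Suppose that $\delta(a/b)\leq r$ at $\gp$. Each subfamily $a_I$ of $r+1$ members of $a$ is then algebraically dependent over $k(b)$. So there is a relation $g_I(b,a_I)=0$ in which some monomial in $a_I$ has a coefficient $c_I(b)\neq0$. These finitely many equations and inequations define a neighborhood of $\gp$, on which $\delta(a/b)\leq r$.
\end{proof}

\section{The graph of a difference system}\label{sec-graph}

A \emph{state} is a pair $u=(x,b)$, where $x\in\Omega^N$ and $b$ is a finite family of elements of $\Omega$. One should think of $b$ as a record of what past observations reveal about $x$. Its length is not fixed, and is regarded as part of the type of $u$.

\begin{definition}[Graph of a system]\label{d-graph}
The nodes of the graph $G(F,Y)$ are the types of states. Its arcs are the types $e=\tp_0(u,u')$, where $u=(x,b)$ and $u'=(x',b')$ satisfy
\begin{gather}
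f(x,x')=0\quad\text{for all }f\in F\enspace,\label{e-arc1}\\
\delta(x'/b,y',b')=\delta(x'/b')\enspace,\label{e-arc2}
\end{gather}
and $y'$ is the observed part of $x'$. The arc $e$ goes from $\tp_0(u)$ to $\tp_1(u')$, and its weight is $w(e):=\delta(y'/b)$.
\end{definition}

The conditions, the two ends and the weight depend only on $e$. The graph is countable, and its weights lie in $\{0,\ldots,N\}$. If $\tp_j(v,v')=e$, then $e$ goes from $\tp_j(v)$ to $\tp_{j+1}(v')$.

\begin{remark}
When all the unknowns are observed, one may take $b=x$ and $b'=x'$. Nodes then correspond to irreducible varieties, arcs to irreducible correspondences contained in the zero set of $F$, and weights to dimensions of generic fibers. Paths of this kind are close to the trains of~\cite{ops}.
\end{remark}

\begin{prop}[Circuits yield solutions]\label{p-realize}
Let $c$ be a circuit of $G(F,Y)$, of length $p$ and mean $\lambda$. Then there exist a solution $(x_j)_{j\geq0}$ and an endomorphism $\theta$ of $k(x_0,x_1,\ldots)$ such that
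\begin{equation}\label{e-theta}
\theta|_k=\sigma^p,\qquad\theta(x_j)=x_{j+p}\quad\text{for all }j\geq0\enspace,
\end{equation}
and
\begin{equation}\label{e-lower}
\delta(y_i,\ldots,y_{i+n-1})\geq\lambda(n-p-1)\quad\text{for all $i\geq0$ and $n\geq1$}\enspace.
\end{equation}
\end{prop}
\begin{proof}
Let $e_0,e_1,\ldots$ be the arcs met when going round $c$ indefinitely. We first construct states $u_j=(x_j,b_j)$ such that, for all $j\geq0$,
\begin{equation}\label{e-generic}
\tp_j(u_j,u_{j+1})=e_j,\qquad\delta(u_{j+1}/u_0,\ldots,u_j)=\delta(u_{j+1}/u_j)\enspace.
\end{equation}
The construction is modelled on the prolongation of difference kernels~\cite{cohn}.

Choose $u_0$ whose $0$-type is the initial node of $e_0$. Suppose that $j<p$, that $u_0,\ldots,u_j$ have been chosen, and that $\tp_j(u_j)$ is the initial node of $e_j$. Write $e_j=\tp_0(v,v')$. There is an embedding $k(v)\to k(u_0,\ldots,u_j)$ acting as $\sigma^j$ on $k$ and sending $v$ to $u_j$. Extend it by Lemma~\ref{l-extend}, and let $u_{j+1}$ be the image of $v'$. Then~\eqref{e-generic} holds at $j$, and $\tp_{j+1}(u_{j+1})$ is the initial node of $e_{j+1}$.

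After $p$ steps, we have $\tp_p(u_p)=\tp_0(u_0)$. So there is an embedding $\theta$ of $k(u_0)$ acting as $\sigma^p$ on $k$ and sending $u_0$ to $u_p$. Suppose that $u_0,\ldots,u_{j+p}$ have been chosen, and that $\theta$ is defined on $k(u_0,\ldots,u_j)$ with $\theta(u_i)=u_{i+p}$. By Lemma~\ref{l-extend}, we may extend $\theta$ to $u_{j+1}$ so that $u_{j+p+1}:=\theta(u_{j+1})$ satisfies
\[
\delta(u_{j+p+1}/u_0,\ldots,u_{j+p})=\delta(u_{j+1}/u_0,\ldots,u_j)\enspace.
\]
Applying $\theta$ shows that $\tp_{j+p}(u_{j+p},u_{j+p+1})=\tp_j(u_j,u_{j+1})$. Hence~\eqref{e-generic} at $j$ implies~\eqref{e-generic} at $j+p$. This completes the construction. By~\eqref{e-arc1}, the $x_j$ form a solution, and~\eqref{e-theta} holds.

Now put $B_j:=(b_0,\ldots,b_j,y_1,\ldots,y_j)$. We prove by induction that
\begin{equation}\label{e-memory}
\delta(x_j/B_j)=\delta(x_j/b_j)\enspace.
\end{equation}
This is clear for $j=0$. Assume that it holds at $j$. The field $k(x_j,B_j)$ lies between $k(u_j)$ and $k(u_0,\ldots,u_j)$, and so~\eqref{e-generic} gives $\delta(u_{j+1}/x_j,B_j)=\delta(u_{j+1}/x_j,b_j)$. Adding~\eqref{e-memory}, we obtain
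\[
\delta(x_j,u_{j+1}/B_j)=\delta(x_j,u_{j+1}/b_j)\enspace.
\]
Expand both sides by~\eqref{e-rules}, adjoining $y_{j+1}$, $b_{j+1}$, $x_{j+1}$ and $x_j$ in this order. Each of the four terms on the left is at most the corresponding term on the right, so all four are equalities. The first and the third read
\begin{align}
\delta(y_{j+1}/B_j)&=\delta(y_{j+1}/b_j)=w(e_j)\enspace,\label{e-gain}\\
\delta(x_{j+1}/B_{j+1})&=\delta(x_{j+1}/b_j,y_{j+1},b_{j+1})\enspace.\notag
\end{align}
By~\eqref{e-arc2}, the last expression equals $\delta(x_{j+1}/b_{j+1})$. This proves~\eqref{e-memory} at $j+1$.

Thus~\eqref{e-gain} holds for every $j$, and so $\delta(y_{j+1}/y_1,\ldots,y_j)\geq w(e_j)$. It follows that
\[
\delta(y_i,\ldots,y_{i+n-1})\geq\sum_{j=i}^{i+n-2}w(e_j)\geq\Big\lfloor\frac{n-1}{p}\Big\rfloor p\lambda\enspace,
\]
which implies~\eqref{e-lower}.
\end{proof}

\section{Rationality theorem}\label{sec-rat}

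We can now state the two main results.

\begin{theorem}[Rationality theorem]\label{th-rational}
Let $k$ be any difference field, let $F$ be a finite consistent difference system over $k$, and let $Y$ be any subfamily of the unknowns. Then $\sdim_Y(F)$ is rational. Under Assumption~\ref{a-main}, it equals the maximal circuit mean of $G(F,Y)$, and this graph has a critical circuit.
\end{theorem}

\begin{theorem}[Periodic solutions]\label{th-periodic}
Under Assumption~\ref{a-main}, let $\lambda:=\sdim_Y(F)$. Then there is an integer $p\geq1$ with $p\lambda\in\N$, and there is a solution satisfying~\eqref{e-theta} and~\eqref{e-lower}.
\end{theorem}

Two lemmas are needed. The first takes a limit of long, nearly optimal solutions in the compact space $\sP$. The second brings this limit back to the countable graph, without loss of mass.

Call $(x_0,\ldots,x_{n-1})$ a \emph{partial solution} if $f^{\sigma^j}(x_j,x_{j+1})=0$ for all $f\in F$ and $0\leq j<n-1$. Let $d_n^+$ be the maximum of $\delta(y_0,\ldots,y_{n-1})$ over the partial solutions. Clearly $d_n\leq d_n^+$. We set
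\[
\lambda^+:=\limsup_{n\to\infty}d_n^+/n,\qquad
\sP_F:=\{\gp\in\sP\mid\sigma^i(f)\in\gp\text{ for all $f\in F$, $i\in\Z$}\}\enspace.
\]
For $L\geq1$, we define the function $g_L:=\delta(y_0/y_{-L},\ldots,y_{-1})$ on $\sP$. These functions decrease with $L$, and we denote their limit by $g$.

\begin{lemma}\label{l-measure}
There is a $T$-invariant Borel probability measure $\mu$ on $\sP$ such that $\mu(\sP_F)=1$ and $\int g\,d\mu\geq\lambda^+$.
\end{lemma}
\begin{proof}
Take a partial solution attaining $d_n^+$, extend it by zeros on both sides, and let $\gp_n$ be the $0$-type of the resulting sequence. Let $\mu_n$ be the average of the Dirac measures at $\gp_n,T\gp_n,\ldots,T^{n-1}\gp_n$. Pass to a subsequence along which $d_n^+/n\to\lambda^+$ and $\mu_n$ converges weakly. The limit $\mu$ is $T$-invariant.

For $f\in F$ and $i\in\Z$, we have $\sigma^i(f)\in T^j\gp_n$ whenever $0\leq i+j<n-1$. So the open and closed set $\{\gp\mid\sigma^i(f)\in\gp\}$ has $\mu_n$-measure at least $1-(|i|+1)/n$. Hence $\mu(\sP_F)=1$.

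Since the terms of negative index are zero, the rules~\eqref{e-rules} give
\[
\int g_L\,d\mu_n=\frac1n\sum_{j=0}^{n-1}\delta(y_j/y_{j-L},\ldots,y_{j-1})
\geq\frac1n\sum_{j=0}^{n-1}\delta(y_j/y_0,\ldots,y_{j-1})=\frac{d_n^+}{n}\enspace.
\]
By Lemma~\ref{l-usc}, the bounded function $g_L$ is upper semicontinuous. Therefore $\int g_L\,d\mu\geq\lambda^+$. We conclude by letting $L$ tend to infinity.
\end{proof}

\begin{lemma}\label{l-tight}
The graph $G(F,Y)$ has a circulation of mean weight at least $\lambda^+$.
\end{lemma}
\begin{proof}
Let $\gp\in\sP_F$ be the $0$-type of $(x_j)_{j\in\Z}$. For each $j$, the numbers
\[
\delta(x_j/y_{j-\ell+1},\ldots,y_j),\qquad\ell\geq1\enspace,
\]
form a nonincreasing sequence of nonnegative integers. Let $\ell_j$ be the least $\ell$ at which the minimum is reached, and set
\[
b_j:=(y_{j-\ell_j+1},\ldots,y_j),\qquad u_j:=(x_j,b_j)\enspace.
\]
By Lemma~\ref{l-usc}, $\ell_j$ is a Borel function of $\gp$, and we have $\ell_j(T\gp)=\ell_{j+1}(\gp)$. Define
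\[
s(\gp):=\tp_0(u_0),\qquad e(\gp):=\tp_0(u_0,u_1)\enspace.
\]
These maps take countably many values. They are Borel, since prescribing the type of a fixed finite family of coordinates is a closed condition.

We check that $e(\gp)$ is an arc. Condition~\eqref{e-arc1} holds because $\gp\in\sP_F$. The family $(b_0,y_1,b_1)$ contains $b_1$ and is contained in some block of consecutive observations ending with $y_1$. So the choice of $\ell_1$ gives~\eqref{e-arc2}.

This arc goes from $s(\gp)$ to $\tp_1(u_1)=s(T\gp)$. Its weight is
\[
\delta(y_1/b_0)=g_{\ell_0}(T\gp)\geq g(T\gp)\enspace.
\]
Let $m$ be the image under $\gp\mapsto e(\gp)$ of the measure $\mu$ of Lemma~\ref{l-measure}. The mass leaving a node $s_0$ is $\mu\{s=s_0\}$, and the mass entering it is $\mu\{s\circ T=s_0\}$. These are equal by invariance, so $m$ is a circulation. Its mean weight is at least $\int g\circ T\,d\mu=\int g\,d\mu\geq\lambda^+$.
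\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-rational} and~\ref{th-periodic}]
As explained in Section~\ref{sec-types}, we may suppose that Assumption~\ref{a-main} holds. Write $\rho$ for the maximal circuit mean of $G(F,Y)$. By Lemma~\ref{l-tight} and Proposition~\ref{p-circ}, there is a circuit $c$ of mean at least $\lambda^+$. By Proposition~\ref{p-realize}, the mean of every circuit is at most $\liminf d_n/n$. Hence
\begin{equation}\label{e-chain}
\lambda^+\leq\frac{w(c)}{|c|}\leq\rho\leq\liminf_{n\to\infty}\frac{d_n}{n}\leq\limsup_{n\to\infty}\frac{d_n}{n}\leq\lambda^+\enspace.
\end{equation}
All these numbers are therefore equal. So $c$ is critical and $\sdim_Y(F)=w(c)/|c|$ is rational. Applying Proposition~\ref{p-realize} to $c$ gives Theorem~\ref{th-periodic}.
\end{proof}

\begin{corollary}
Let $F$ be finite and consistent. Then every difference subalgebra of $k\{X\}/[F]$ generated by finitely many elements and their transforms has rational difference dimension.
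\end{corollary}
\begin{proof}
Introduce a new observed unknown for each generator, together with the equation defining it, and use Lemma~\ref{l-krull} and Theorem~\ref{th-rational}.
\end{proof}

\begin{example}\label{ex-hidden}
Over $\Q$, consider the equations $z_j^2=1$, $z_{j+1}=-z_j$ and $y_j(z_j-1)=0$, and observe only $y$. The observed sequences are those whose nonzero terms have indices of the same parity, so the dimension is $1/2$.

No finite system in $y$ alone has this set of solutions. Indeed, take a sequence with exactly two nonzero terms, at a large odd distance from each other. It is not an observed sequence, but it agrees with one on every short interval.
\end{example}

\section{Values and computability}\label{sec-values}

\begin{corollary}[Values of the dimension]\label{c-values}
Over any difference field, the dimensions of the finite consistent systems are exactly the nonnegative rational numbers. The dimensions of arbitrary consistent systems are exactly the nonnegative real numbers.
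\end{corollary}
\begin{proof}
In view of Theorem~\ref{th-rational}, it remains to realize each value. An additional unconstrained unknown raises the dimension by $1$, so it suffices to treat $\alpha\in[0,1)$, which we do with a single unknown.

For $\ell\geq1$, let $F_\ell$ consist of the monomials $\prod_{i\in I}X_i$ with $I\subset\{0,\ldots,\ell-1\}$ and $|I|>\lceil\alpha\ell\rceil$. A sequence solves $F_\ell$ if and only if it has at most $\lceil\alpha\ell\rceil$ nonzero terms among any $\ell$ consecutive ones. Every sequence supported on
\[
\{j\mid\lfloor\alpha(j+1)\rfloor>\lfloor\alpha j\rfloor\}
\]
solves all the $F_\ell$. Hence $\bigcup_\ell F_\ell$ satisfies $\lfloor\alpha n\rfloor\leq d_n\leq\lceil\alpha n\rceil$, and has dimension $\alpha$. If $\alpha\ell$ is an integer, the finite system $F_\ell$ already has dimension $\alpha$.
\end{proof}

In the rest of this section, $k=\Q$. We use the encoding of piecewise polynomial maps from~\cite{psw}. It relies on the equations
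\begin{equation}\label{e-inverse}
u^2\bar u=u,\qquad u\bar u^2=\bar u\enspace,
\end{equation}
which determine $\bar u$ from $u$. The product $u\bar u$ is then $0$ if $u=0$, and $1$ otherwise.

\begin{theorem}
The dimension $\sdim_Y(F)$ of a finite consistent system over $\Q$ can be computed to any prescribed precision. However, no algorithm decides whether $\sdim(F)=0$, even for first order systems in six unknowns. No computable function of $F$ bounds the denominator of $\sdim(F)$.
\end{theorem}
\begin{proof}
Reduce to order one. Elimination ideals and dimensions are computable, and primality of an ideal over $\Q$ is decidable~\cite{gtz}. So we can compute the $d_n^+$ and enumerate the circuits of $G(F,Y)$ with their means. The sequence $d_n^+$ is subadditive, so $\inf_nd_n^+/n=\lambda^+$. By~\eqref{e-chain}, we obtain upper and lower bounds converging to the dimension.

For the negative statements, consider a deterministic two-counter machine with control states $0,\ldots,s$. We assume that it starts in state $0$ with both counters zero, that no instruction leads to state $0$, and that $s\neq0$ is its halting state. Whether such a machine halts is undecidable~\cite{minsky}.

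Each instruction tests which counters are zero, changes the state, and adds $-1$, $0$ or $1$ to each counter. These instructions make sense for counter values in $\Omega$. We add an instruction sending every configuration with state $s$ to $(0,0,0)$, and so obtain a map $\Phi$ from $\{0,\ldots,s\}\times\Omega^2$ to itself. By interpolation, $\Phi(q,u,v)$ is given by polynomials in $q,u,v,u\bar u,v\bar v$.

Let $F$ be the system in the unknowns $q,u,v,\bar u,\bar v,z$ consisting of~\eqref{e-inverse} for $u$ and for $v$, together with
\[
\prod_{i=0}^s(q_j-i)=0,\quad(q_{j+1},u_{j+1},v_{j+1})=\Phi(q_j,u_j,v_j),\quad z_jq_j=z_ju_j=z_jv_j=0\enspace.
\]
A solution consists of an orbit of $\Phi$ and an arbitrary value $z_j$ at each visit of this orbit to $(0,0,0)$. So $d_n$ differs by at most $2$ from the largest number of such visits among $n$ consecutive times.

After its first visit, an orbit follows the computation of the machine. If the machine never halts, there is no second visit, and $\sdim(F)=0$. If it halts after $t$ steps, the visits are $t+1$ steps apart, and $\sdim(F)=1/(t+1)$. Deciding whether the dimension vanishes, or bounding its denominator, would therefore solve the halting problem.
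\end{proof}

Under the stronger tightness condition of~\cite{agw}, the entries of the powers of an irreducible max-plus matrix with a critical circuit are eventually the sum of a linear and a periodic function. The next example shows that nothing of this kind holds for $d_n$.

\begin{example}
Write $\varepsilon_j:=1-u_j\bar u_j$, and consider~\eqref{e-inverse} together with
\[
u_{j+1}=(1-\varepsilon_j)(u_j-1)+\varepsilon_jv_j,\qquad v_{j+1}=v_j+\varepsilon_j,\qquad z_ju_j=0\enspace.
\]
The value $z_j$ is free exactly when $u_j=0$. Suppose that this happens at a time when $v_j=a$. It happens again only if $a\in\N$, and the successive gaps are then $a+1,a+2,\ldots$. Hence $d_n=\sqrt{2n}+O(1)$, although the dimension is $0$.
\end{example}

Rationality also depends on solutions being taken in an algebraically closed field.

\begin{example}
Let $\phi:=\arccos(3/5)$, so that $\phi/\pi$ is irrational. Consider the real solutions of
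\begin{gather*}
u_j^2+v_j^2=1,\qquad 5u_{j+1}=3u_j-4v_j,\qquad5v_{j+1}=4u_j+3v_j\enspace,\\
t_j^4=(u_j-3/5)^2,\qquad z_j(t_j^2-u_j+3/5)=0\enspace.
\end{gather*}
The point $(u_j,v_j)$ turns through the angle $\phi$ at each step, and $z_j$ is free exactly when $u_j\geq3/5$. By uniform equidistribution, the semialgebraic set of initial segments of length $n$ has dimension $(\phi/\pi)n+o(n)$.
\end{example}

\section{Mean dimension of algebraic subshifts}\label{sec-mdim}

We recall the definition of mean dimension~\cite{gromov,lw}. For a finite open cover $\sU$ of a compact space, let $D(\sU)$ be the least dimension of the nerve of a finite open cover refining $\sU$. The mean dimension of a homeomorphism $\tau$ of this space is
\[
\mdim:=\sup_{\sU}\lim_{n\to\infty}\frac1nD\big(\sU\vee\tau^{-1}\sU\vee\cdots\vee\tau^{-(n-1)}\sU\big)\enspace.
\]

Let $V$ be a Zariski closed subset of $(\PP^a(\C)\times\PP^m(\C))^2$. Let $\sY$ be the set of sequences $(y_j)_{j\in\Z}$ in $\PP^m(\C)$ for which there exist $z_j\in\PP^a(\C)$ with $(z_j,y_j,z_{j+1},y_{j+1})\in V$ for all $j$. This set is compact and invariant under the shift, and we call it a \emph{projective sofic shift}. The case $a=0$ gives algebraic subshifts of finite type. The use of cup products to bound mean dimension from below, as in the next proof, goes back to~\cite{gromov}.

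\begin{theorem}
Every nonempty projective sofic shift has rational mean dimension.
\end{theorem}
\begin{proof}
Let $k\subset\C$ be a countable field over which $V$ is defined, let $\sigma$ be the identity, and take $\Omega=\C$. Represent a projective point by the vector whose first nonzero coordinate is $1$. These vectors form a finite union of affine subspaces. So the condition defining $\sY$ becomes a finite consistent difference system $F$, with observed unknowns $Y$. We shall show that $\mdim\sY=2\lambda$, where $\lambda:=\sdim_Y(F)$.

Let $Z_n$ be the set of words $(y_0,\ldots,y_{n-1})$ occurring in $\sY$. Let $Z_n^r$ be the set of those occurring in a partial solution indexed by $-r,\ldots,n+r-1$. The sets $Z_n^r$ are Zariski closed, are defined over $k$, and decrease with $r$. By compactness, their intersection is $Z_n$. Hence $Z_n=Z_n^r$ for large $r$.

For the solution given by Theorem~\ref{th-periodic}, the word $(y_r,\ldots,y_{r+n-1})$ belongs to $Z_n^r$. Therefore
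\[
\lambda(n-p-1)\leq\dim Z_n\leq d_n\enspace,
\]
and $\dim Z_n/n$ tends to $\lambda$.

Any finite open cover of $\sY$ is refined by one that depends only on the coordinates $-r,\ldots,r$, for some $r$. The join of $n$ consecutive shifts of the latter is pulled back from $Z_{n+2r}$, which has topological dimension $2\dim Z_{n+2r}$. Thus $\mdim\sY\leq2\lambda$.

For the reverse inequality, we use \v{C}ech cohomology with rational coefficients. Let $\eta$ be the hyperplane class of $\PP^m(\C)$, and let $\eta_j$ be its pullback under the $j$th coordinate map. Let $W$ be an irreducible component of $Z_n$ of dimension $d:=\dim Z_n$. Since $\eta_0+\cdots+\eta_{n-1}$ is ample, some product $\omega$ of $d$ of the classes $\eta_0,\ldots,\eta_{n-1}$, with repetitions allowed, is nonzero on the fundamental class of $W$.

The projection of $Z_{n+2r}$ to its middle $n$ coordinates is onto $Z_n$. So some $d$-dimensional subvariety of $Z_{n+2r}$ maps onto $W$, and $\omega$ remains nonzero in $Z_{n+2r}$. Since $\sY$ is the inverse limit of these spaces, $\omega$ is nonzero in $\check H^{2d}(\sY)$.

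Choose a finite open cover of $\PP^m(\C)$ such that $\eta$ comes from its nerve, and let $\sU$ be its pullback to $\sY$ under the coordinate $y_0$. If $\sV$ refines the join of the first $n$ shifts of $\sU$, then $\eta_0,\ldots,\eta_{n-1}$ all come from the nerve of $\sV$, and so does $\omega$. This nerve must have dimension at least $2\dim Z_n$. Hence $\mdim\sY\geq2\lambda$, and Theorem~\ref{th-rational} completes the proof.
\end{proof}

\end{document}
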